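\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\R{\mathbb R}
\def\BB{\mathbb B}
\def\om{\omega}
\def\ph{\varphi}
\def\es{\varnothing}
\def\cc{\mathfrak c}
\def\pp{\mathfrak p}
\def\covM{\operatorname{cov}(\mathcal M)}
\def\cofM{\operatorname{cof}(\mathcal M)}
\def\supp{\operatorname{supp}}
\def\cl{\operatorname{cl}}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\def\bt{\mathbf t}
\def\sG{\mathsf G}
\def\sH{\mathsf H}
\def\term#1{{\it #1}}

\begin{document}

\begin{frontmatter}

\title{Homeomorphic groups and $\R$-factorizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Martin's Axiom, and in particular under the Continuum Hypothesis, we
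construct two homeomorphic separable Boolean topological groups of which
exactly one is $\R$-factorizable. It is enough to assume that $\covM=\cc$ or
that a strongly Luzin set exists. In ZFC we prove that $\R$-factorizability is a
topological property of weakly Lindel\"of groups of weight less than $\pp$.
Consequently, its topological invariance for separable groups of weight
$\aleph_1$ is independent of ZFC.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Following Tkachenko \cite{Tkachenko1991}, we call a topological group $G$
\term{$\R$-factorizable} when each continuous function $f\colon G\to\R$ fits
into a commutative diagram
\[
\begin{tikzcd}
G \ar[rr,"f"]\ar[rd,"\ph"']&& \R
\\
& M \ar[ru,"g"']
\end{tikzcd}
\]
in which $M$ is a separable metrizable group, $\ph$ is a continuous
homomorphism and $g$ is continuous. The theory of these groups is presented in
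\cite[Chapter~8]{at}. The definition involves the group operation, but no
example showing that the operation matters has been known. Reznichenko and
Sipacheva include the following question among the four which they regard as the
most important in the theory \cite[Question~4]{weird}: if a topological group
is homeomorphic to an $\R$-factorizable group, must it be $\R$-factorizable?

The partial answers obtained so far are positive. All Lindel\"of groups are
$\R$-factorizable \cite[Theorem~8.1.6]{at}. A $P$-group is $\R$-factorizable
exactly when it is pseudo-$\aleph_1$-compact \cite{Tkachenko2004}. The closest
result is in \cite[Theorem~D and its corollary]{weird}: the
$\R$-factorizability of $G\times G$ depends only on the space $G$.

We show that the answer is negative if $\covM=\cc$, and also if there is a
strongly Luzin set. Under either assumption, there are homeomorphic separable
Boolean groups $\sG$ and $\sH$ such that (1) $\sG$ is $\R$-factorizable; (2)
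$\sH$ is not $\R$-factorizable (Theorem~\ref{t:main}). In particular, such
groups exist under CH and under Martin's Axiom. We do not know whether a
counterexample exists in ZFC alone.

The starting point is Reznichenko's construction of Lindel\"of groups with a
non-$\R$-factorizable product \cite{Reznichenko2023}; another such product was
found by Sipacheva \cite{Sipacheva2023}. In \cite{Reznichenko2023} a
zero-dimensional separable metrizable topology is refined by closed sets, so
that a function becomes continuous along an uncountable diagonal, and each point
of the diagonal needs its own new neighborhood. The function is then carried
over to Boolean groups by the retraction of Gartside, Reznichenko and Sipacheva
\cite{grs1997}, which reads a branch of a tree from an element of the group. We
place a diagonal of this kind in a single Boolean group $\sH$. Reading branches
from elements, we define a homeomorphism $\sG\to\sH$ under which one open
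subgroup of $\sG$ does the work of all the new neighborhoods. To make $\sG$
$\R$-factorizable, we add common limit points to pairs of countable sets, in the
manner of van Douwen \cite{vanDouwen1992} and Przymusi\'nski
\cite{Przymusinski1979}. Only this last step uses an additional axiom.

In Section~\ref{sec:weight} we prove in ZFC that the answer is positive for
weakly Lindel\"of groups of weight less than $\pp$ (Theorem~\ref{t:weight}).
Hence for separable groups of weight $\aleph_1$ the question is independent of
ZFC.

\section{Notation and definitions}
\label{sec:defs}

All spaces are Tychonoff, and $\cc=2^\om$. A space is \term{weakly Lindel\"of}
if each of its open covers has a countable subfamily with dense union. Separable
spaces are weakly Lindel\"of. A group $G$ is \term{$\om$-narrow} if, for each
neighborhood $U$ of the identity, countably many translates of $U$ cover $G$.

\begin{theorem}[{see \cite[Sections 3.4, 5.2 and 8.1]{at}}]\label{t:narrow}
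Weakly Lindel\"of groups and $\R$-factorizable groups are $\om$-narrow. If $V_n$,
$n\in\om$, are neighborhoods of the identity in an $\om$-narrow group $G$, then
there is a continuous homomorphism $\psi$ of $G$ onto a separable metrizable
group such that each $V_n$ contains the preimage of a neighborhood of the
identity.
\end{theorem}

\begin{assertion}\label{a:factor}
Let $\psi\colon G\to M$ be a continuous surjection and let $f\colon G\to\R$.
Suppose that, for all rationals $\alpha<\beta$, every point of $G$ lies in a set
$\psi^{-1}(O)$, with $O$ open, which misses one of the sets $\{f<\alpha\}$ and
$\{f>\beta\}$. Then $f=g\circ\psi$ for a continuous $g\colon M\to\R$.
\end{assertion}
\begin{proof}
If $f(x)<\alpha<\beta$, then $f\le\beta$ on the set given for $x$. If
$\alpha<\beta<f(x)$, then $f\ge\alpha$ on it. So $f$ is continuous in the
topology formed by the sets $\psi^{-1}(O)$.
\end{proof}

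For the cardinals $\pp$, $\covM$ and $\cofM$, see \cite{Blass2010}. In a nonempty
Polish space, fewer than $\covM$ dense open sets always have a common point.
Martin's Axiom, and hence CH, implies $\pp=\covM=\cc$. The next theorem is
Solovay's lemma combined with Bell's theorem on $\sigma$-centered posets.

\begin{theorem}[{\cite[Theorem II.2.15]{Kunen1980}, \cite{Bell1981}}]\label{t:solovay}
Let $\mathcal I$ and $\mathcal J$ be families of fewer than $\pp$ subsets of a
countable set. Suppose that $I\setminus\bigcup\mathcal J'$ is infinite for all
$I\in\mathcal I$ and all finite $\mathcal J'\subset\mathcal J$. Then some set $E$
has infinite intersection with each member of $\mathcal I$ and finite
intersection with each member of $\mathcal J$.
\end{theorem}

Tuples are written in bold, $\bp=(p_1,\dots,p_r)$. In unions and differences,
and when we speak of disjointness, a tuple stands for the set of its entries.
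An uncountable set $X\subset\om^\om$ is \term{strongly Luzin} if for every
$r\ge1$ and every meager $Q\subset(\om^\om)^r$ there is a countable $S\subset X$
such that $Q$ contains no injective tuple from $X\setminus S$; cf.\
\cite[Chapter~6]{Todorcevic1989}. The usual recursive construction of a Luzin
set, together with the Kuratowski--Ulam theorem, gives such a set when
$\cofM=\aleph_1$.

Let $C=\{0,1\}^\om$ and $T=\{0,1\}^{<\om}$. Elements of $T$ are called
\term{nodes}, and $|s|$ is the length of a node $s$. The \term{cone} $T(s)$
consists of all nodes extending $s$, including $s$. The first $n$ terms of a
sequence $x$ form $x|n$; a tuple of sequences is restricted entrywise. For
$c\in C$ put
\[
\bar c=\{c|n: n\in\om\},\qquad c^n=(c|n)^\frown(1-c(n)).
\]
Thus $|c^n|=n+1$, and the cones $T(c^n)$, $n\in\om$, partition
$T\setminus\bar c$.

\section{Homeomorphism of groups}
\label{sec:groups}

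Let $\BB$ be the Boolean group of all pairs $z=(u,k)$, where $u\subset T$ and
$k$ is a finite subset of $T\times\om$. The operation, denoted by $+$, is
symmetric difference in each coordinate. If $(s,j)\in k$, we say that $s$ is a
\term{loaded node} of $z$ and $j$ is a \term{rank} of $z$. We say that $z$
\term{avoids} a set $Q\subset T$ if $Q$ contains neither nodes of $u$ nor loaded
nodes of $z$. Let $D$ be the countable subgroup of pairs with finite $u$. For
$m\in\om$ define the subgroups
\begin{align*}
N_m&=\{z\in\BB: z\text{ avoids }\{0,1\}^{<m},\text{ and each rank of $z$ is}\ge m\},\\
N'_m&=\{z\in\BB: z\text{ avoids }\{0,1\}^{<m},\text{ and each rank of $z$ is $0$ or}\ge m\}.
\end{align*}

A \term{twig of order $n$} is a pair $(Y,K)$, where $Y\subset T$ is a finite,
possibly empty, set closed under initial segments, and $K$ is a finite subset of
$Y\times\{j: j>n+1\}$. Let $\Lambda_n$ be the countable discrete space of twigs
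of order $n$, and let
\[
P=\prod_{n\in\om}(\{0,1\}\times\Lambda_n).
\]
This space is homeomorphic to $\om^\om$. A point $p\in P$ consists of a
\term{branch} $c_p\in C$ and a sequence of twigs. We attach the $n$th twig
$(Y,K)$ of $p$ at the node $c_p^n$:
\begin{gather*}
Y_n(p)=\{c_p^n{}^\frown s: s\in Y\},\qquad
K_n(p)=\{(c_p^n{}^\frown s,j): (s,j)\in K\},\\
Y^+_n(p)=\{c_p^n\}\cup\{s^\frown i: s\in Y_n(p),\ i=0,1\},\qquad
R(p)=\bigcup_{n\in\om}Y_n^+(p).
\end{gather*}
The set $Y_n^+(p)$ is finite, and $Y_n(p)\subset Y_n^+(p)\subset T(c_p^n)$. The
\term{$n$th trace} of $z=(u,k)$ on $p$ is the pair
\[
\bigl(u\cap Y_n^+(p),\ k\cap(Y_n(p)\times\om)\bigr).
\]
Let $U_p$ consist of those $z\in\BB$ which have no loaded node in $\bar c_p$ and
whose $n$th trace on $p$ is either $(\es,\es)$ or $(Y_n(p),K_n(p))$, for every
$n$. Traces are additive, so $U_p$ is a subgroup. For finite $F\subset P$ put
\[
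V(F,m)=N_m\cap\bigcap_{p\in F}U_p,\qquad V'(F,m)=N'_m\cap\bigcap_{p\in F}U_p.
\]
Finally, let $e_p=(\bar c_p,\es)$ and $e_\bp=e_{p_1}+\dots+e_{p_r}$.

\begin{assertion}\label{a:U}
Let $p\in P$.
\begin{enumerate}
\item[\rm(1)] If $z$ avoids $\bar c_p\cup R(p)$, or if $z=(u,\es)$ and
$u\cap R(p)=\es$, then $z\in U_p$. In particular, $e_p\in U_p$.
\item[\rm(2)] If $c\in C$ and $c\ne c_p$, then $T(c|l)$ misses
$\bar c_p\cup R(p)$ for all large $l$.
\item[\rm(3)] If $z\in U_p$ avoids $T(c_p|l)$ and $q|l=p|l$, then $z\in U_q$.
\end{enumerate}
\end{assertion}
\begin{proof}
In (1) all traces vanish. In (2) the branch $c$ enters some cone $T(c_p^n)$,
which contains only finitely many nodes of $R(p)$. In (3) the conditions on the
traces with $n<l$ are the same for $p$ and $q$, while the sets
$\bar c_q\setminus\bar c_p$ and $Y^+_n(q)$, $n\ge l$, lie in $T(c_p|l)$.
\end{proof}

Call a set $X\subset P$ \term{admissible} if its points have pairwise distinct
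branches. Let $L_X$ be the subgroup of $\BB$ generated by $D$ and the elements
$e_p$, $p\in X$. Each $z\in L_X$ is uniquely written as
$d+\sum_{p\in\supp z}e_p$, with $d\in D$ and $\supp z$ a finite subset of $X$.
We define two group topologies on $L_X$ by their bases at zero:
\begin{align*}
\sG_X&:\quad L_X\cap V(F,m), &
\sH_X&:\quad L_X\cap V'(F,m) && (F\subset X\text{ finite},\ m\in\om).
\end{align*}
Both topologies are Hausdorff, because $\bigcap_mN'_m=\{0\}$.

\begin{assertion}\label{a:dense}
The set $D$ is dense in $\sG_X$ and in $\sH_X$.
\end{assertion}
\begin{proof}
Let $p\in X$. By Statement~\ref{a:U}(1,2), the elements
$(\{c_p|n:n\ge l\},\es)$ tend to zero in both groups as $l\to\infty$. Hence $e_p$
lies in the closure of the subgroup $D$.
\end{proof}

For $u\subset T$ and $s\in T$ let
\[
b_u(s)=\min\{b\in\om: s|i\in u\text{ whenever }b\le i\le|s|\}.
\]
In particular, $b_u(s)=|s|+1$ if $s\notin u$. Let $\pi_b$ be the permutation of
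$\om$ given by $\pi_b(j)=j+1$ for $j<b$, $\pi_b(b)=0$, and $\pi_b(j)=j$ for
$j>b$. Define a bijection $h\colon\BB\to\BB$ by
\[
h(u,k)=\bigl(u,\ \{(s,\pi_{b_u(s)}(j)):(s,j)\in k\}\bigr).
\]
Since $h(z)+z\in D$ for all $z$, we have $h(L_X)=L_X$.

\begin{proposition}\label{p:homeo}
For every admissible $X$, the map $h\colon\sG_X\to\sH_X$ is a homeomorphism.
\end{proposition}
\begin{proof}
Let $z\in L_X$ have first coordinate $v$, and let $F$ be a finite set with
$\supp z\subset F\subset X$. Choose $n_0$ so that the loaded nodes of $z$ have
length less than $n_0$, the nodes $c_p|n_0$, $p\in F$, are distinct, and each
node of $v$ of length at least $n_0$ lies in some $\bar c_p$ with $p\in\supp z$.
Then
\begin{equation}\label{e:v}
v\cap T(c_p^n)=\es\qquad\text{for }p\in F\text{ and }n\ge n_0.
\end{equation}
It suffices to prove that, for all $m>n_0$,
\begin{align}
h(z+V(F,m))&\subset h(z)+V'(F,m),\label{e:h1}\\
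h^{-1}(h(z)+V'(F,m+1))&\subset z+V(F,m).\label{e:h2}
\end{align}

Let $w=(u,k)\in V'(F,m)$. Write $b=b_{v+u}$ and
\[
w^\pm=\bigl(u,\ \{(s,\pi^{\pm1}_{b(s)}(j)):(s,j)\in k\}\bigr).
\]
The set $u$ has no nodes of length less than $m$, so $b$ and $b_v$ agree on the
loaded nodes of $z$. Therefore
\[
h(z+w)=h(z)+w^+,\qquad h^{-1}(h(z)+w)=z+w^-.
\]

We claim that $w^\pm\in U_p$ for $p\in F$. The elements $w^\pm$ have the same
first coordinate and the same loaded nodes as $w$. So only the nonzero traces of
$w$ need checking. Suppose that the $n$th trace is nonzero. It equals
$(Y_n(p),K_n(p))$, and $c_p^n\in Y_n(p)\subset u$. Hence $n+1\ge m$, and
\eqref{e:v} gives $Y_n(p)\subset v+u$. Thus $b(s)\le n+1$ for $s\in Y_n(p)$, and
$\pi_{b(s)}$ fixes every rank occurring in $K_n(p)$. The trace is therefore
unchanged, and the claim follows.

If $w\in V(F,m)$, then $w^+\in N'_m$, since $\pi_{b(s)}(j)\in\{0,j,j+1\}$. This
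proves \eqref{e:h1}.

Now let $w\in V'(F,m+1)$. We have $\pi_{b(s)}^{-1}(j)\ge m$ for $j\ge m+1$, and
$\pi^{-1}_{b(s)}(0)=b(s)$. To obtain \eqref{e:h2}, it remains to show that
$b(s)\ge m$ whenever $(s,0)\in k$. Suppose that $(s,0)\in k$ and $b(s)<m$. Then
$|s|>m$ and $s|i\in v+u$ for $m\le i\le|s|$. As $s|m\notin u$, we get $s|m\in v$,
so $s|m=c_p|m$ for some $p\in F$. The node $s$ is loaded and $w\in U_p$, so
$s\notin\bar c_p$. Hence $s\in T(c_p^n)$ for some $n\ge m$. By \eqref{e:v},
$s|i\in u$ for $n<i\le|s|$. In particular $c_p^n\in u$, so the $n$th trace of $w$
is $(Y_n(p),K_n(p))$. From $u\cap Y_n^+(p)=Y_n(p)$ it follows by induction on $i$
that $s|i\in Y_n(p)$ for $n<i\le|s|$. Then $(s,0)\in K_n(p)$, contrary to the
definition of a twig.
\end{proof}

\begin{proposition}\label{p:H}
If $X$ is admissible and uncountable, then $\sH_X$ is not $\R$-factorizable.
\end{proposition}
\begin{proof}
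The elements of $L_X$ which do not have $0$ as a rank form an open subgroup $N$
of $\sG_X$. By Proposition~\ref{p:homeo}, the characteristic function $f$ of
$h(N)$ is continuous on $\sH_X$. For $p\in X$ let $w_{p,n}=(\es,\{(c_p|n,0)\})$.
Since $b_{\bar c_p}(c_p|n)=0$ and $\pi_0$ is the identity, $h$ fixes both $e_p$
and $e_p+w_{p,n}$. Hence
\begin{equation}\label{e:diag}
f(e_p)=1,\qquad f(e_p+w_{p,n})=0\qquad(p\in X,\ n\in\om).
\end{equation}
Suppose that $f=g\circ\ph$, where $g$ is continuous and $\ph$ is a continuous
homomorphism of $\sH_X$ to a metrizable group. There is a countable $S\subset X$
such that the preimage of each neighborhood of the identity contains some
$L_X\cap V'(F,m)$ with $F\subset S$. Take $p\in X\setminus S$. By
Statement~\ref{a:U}(1,2), each of these subgroups contains $w_{p,n}$ for all
large $n$. So $\ph(e_p+w_{p,n})\to\ph(e_p)$, which contradicts \eqref{e:diag}.
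\end{proof}

It remains to find an uncountable $X$ for which $\sG_X$ is $\R$-factorizable.
For $A\subset D$ and $S\subset P$ put
\[
\cl_SA=\{z\in\BB: (z+V(F,m))\cap A\ne\es
\text{ for all finite }F\subset S\text{ and all }m\}.
\]
This set decreases as $S$ grows. The closure of $A$ in $\sG_X$ is
$L_X\cap\cl_XA$.

\begin{lemma}\label{l:reduction}
Let $X$ be admissible, and suppose that $\sG_X$ is not $\R$-factorizable. Then
there are sets $A,B\subset D$ with disjoint closures in $\sG_X$, an element
$a\in L_X$, a number $r\ge1$, and an uncountable family $Z$ of pairwise disjoint
injective $r$-tuples from $X$ such that
\begin{equation}\label{e:star}
a+e_\bp\in\cl_{X\setminus\bp}A\cap\cl_{X\setminus\bp}B
\qquad\text{for all }\bp\in Z.
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be a continuous function on $\sG_X$ which does not factor. For countable
$S\subset X$, the subgroups $L_X\cap V(F,m)$ with $F\subset S$ define a coarser
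separable metrizable group topology on $\sG_X$. For rationals $\alpha<\beta$
consider the sets
\[
A=D\cap\{f<\alpha\},\qquad B=D\cap\{f>\beta\}.
\]
Their closures in $\sG_X$ are disjoint. Since $D$ is dense, an open set missing
$A$ misses $\{f<\alpha\}$, and likewise for $B$. Suppose that each pair
$\alpha<\beta$ had a countable $S$ with $L_X\cap\cl_SA\cap\cl_SB=\es$. Then one
countable $S$ would serve all pairs, and $f$ would factor by
Statement~\ref{a:factor}. So we can fix $A$ and $B$ for which there is no such
$S$.

By recursion on $\xi<\om_1$, choose increasing countable sets $S_\xi\subset X$
and points $z_\xi\in L_X\cap\cl_{S_\xi}A\cap\cl_{S_\xi}B$, subject to the
following rule. For each $Q\subset\supp z_\xi$ with
$z_\xi\notin\cl_{X\setminus Q}A\cap\cl_{X\setminus Q}B$, the set $S_{\xi+1}$
includes a finite $F\subset X\setminus Q$ such that, for some $m$, the coset
$z_\xi+V(F,m)$ misses $A$ or $B$.

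By the $\Delta$-system lemma and the countability of $D$, there are an
uncountable $I\subset\om_1$, $a\in L_X$ and $r\ge0$ such that
$z_\xi=a+e_{\bp^\xi}$ for $\xi\in I$, where the $\bp^\xi\subset\supp z_\xi$ are
pairwise disjoint injective $r$-tuples. Let $J$ be the set of those $\xi\in I$
for which the relation in \eqref{e:star} fails at $\bp^\xi$. For $\xi\in J$ there
are a finite $F_\xi\subset S_{\xi+1}\setminus\bp^\xi$ and $m_\xi$ such that
$z_\xi+V(F_\xi,m_\xi)$ misses $A$ or $B$. Choose $l_\xi\ge m_\xi$ so that the
cones $T(c_{p^\xi_i}|l_\xi)$, $i\le r$, miss $R(p)$ for all $p\in F_\xi$.

If $J$ were uncountable, we could find $\xi<\eta$ in $J$ with $l_\xi=l_\eta$ and
$c_{p^\xi_i}|l_\xi=c_{p^\eta_i}|l_\xi$ for all $i$. By Statement~\ref{a:U}(1),
$z_\xi+z_\eta\in V(F_\xi,m_\xi)$. Then $z_\eta+V(F_\xi,m_\xi)$ would miss $A$ or
$B$, although $F_\xi\subset S_\eta$. So $J$ is countable. Moreover $r\ge1$, since
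$A$ and $B$ have disjoint closures. Put $Z=\{\bp^\xi:\xi\in I\setminus J\}$.
\end{proof}

For a tuple $\bp\in P^r$ write $c_\bp=(c_{p_1},\dots,c_{p_r})\in C^r$. Let $X$ be
admissible. A nonempty countable family $Z$ of pairwise disjoint injective
$r$-tuples from $X$, $r\ge1$, is called \term{crowded} if the set
$\{c_\bp:\bp\in Z\}$ has no isolated points. Let $P(Z)$ consist of all
$\bq\in P^r$ such that $c_\bq$ lies in the closure of this set. Then $P(Z)$ is a
nonempty Polish space. Note that its definition puts no restriction on twigs.

\begin{assertion}\label{a:splice}
Let $Z$ be a crowded family of tuples from $X$. Given $\bq\in P(Z)$, $n\in\om$
and a finite $F\subset X$, there are $\bp\in Z$ disjoint from $F$ and
$\bp^*\in P(Z)$ such that $\bp^*|n=\bq|n$, $c_{\bp^*}=c_\bp$, and
$V(\bp,m)\subset V(\bp^*,m)$ for all large $m$.
\end{assertion}
\begin{proof}
Infinitely many $\bp\in Z$ satisfy $c_\bp|n=c_\bq|n$, so one of them is disjoint
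from $F$. Let $p_i^*$ agree with $q_i$ in the coordinates below $n$ and with
$p_i$ in the others. For large $m$, the first $n$ traces on $p_i^*$ of any element
of $N_m$ vanish. The remaining conditions defining $U_{p_i^*}$ are among those
defining $U_{p_i}$.
\end{proof}

The next two lemmas describe the effect of adding a generic tuple from $P(Z)$ to
$X$. A given old limit point survives, and a new one appears.

\begin{lemma}\label{l:old}
Let $Z$ be a crowded family of tuples from an admissible set $X$, let
$A\subset D$, and let $z\in L_X\cap\cl_XA$. For every finite $F\subset X$ and
every $m$, the set
\[
\{\bq\in P(Z): (z+V(F\cup\bq,m))\cap A\ne\es\}
\]
contains a dense open subset of $P(Z)$.
\end{lemma}
\begin{proof}
Fix $\bq\in P(Z)$ and $n$. Take $\bp$ and $\bp^*$ as in
Statement~\ref{a:splice}, with $\bp$ disjoint from $\supp z$. For a large
$m'\ge m$ choose $y\in A$ with
\[
y+z\in V(F\cup\bp,m')\subset V(F\cup\bp^*,m).
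\]
Since $\supp(y+z)$ is disjoint from $\bp$, there is $l\ge n$ such that $y+z$
avoids all the cones $T(c_{p_i}|l)$. By Statement~\ref{a:U}(3),
$y+z\in V(F\cup\bt,m)$ for every $\bt\in P(Z)$ with $\bt|l=\bp^*|l$. These $\bt$
form a nonempty open set, and they satisfy $\bt|n=\bq|n$.
\end{proof}

\begin{lemma}\label{l:new}
Let $Z$ be a crowded family of tuples from an admissible set $X$, let
$A\subset D$, and let $a\in L_X$. Suppose that $a+e_\bp\in\cl_{X\setminus\bp}A$
for all $\bp\in Z$. For every finite $F\subset X$ and every $m$, the set
\[
\{\bq\in P(Z): (a+e_\bq+V(F\cup\bq,m))\cap A\ne\es\}
\]
contains a dense open subset of $P(Z)$.
\end{lemma}
\begin{proof}
We may assume that $\supp a\subset F$. Fix $\bq\in P(Z)$ and $n$, and take $\bp$
and $\bp^*$ as in Statement~\ref{a:splice}. Write $c_i=c_{p_i}$. Choose
$l_0\ge\max(n,m)$ so that the cones $T_i=T(c_i|l_0)$ are pairwise disjoint and
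\begin{equation}\label{e:cones}
T_i\cap(\bar c_t\cup R(t))=\es\qquad
\text{for all }t\in F\cup\{p_j^*: j\ne i\}.
\end{equation}
Then $(u,\es)\in V(F,m)$ for every $u\subset\bigcup_iT_i$.

Since $Z$ is crowded, there is $\bp'\in Z\setminus\{\bp\}$ with
$c_{\bp'}|l_0=c_\bp|l_0$. This tuple is disjoint from $\bp$, and by
\eqref{e:cones} it is disjoint from $F$. Let $n_i\ge l_0$ be the first coordinate
at which $c_{p'_i}$ differs from $c_i$. Take $m'$ greater than all the numbers
$n_i+1$ and such that $V(\bp,m')\subset V(\bp^*,m')$. The hypothesis, applied to
$\bp'$, gives $y\in A$ with
\[
w=y+a+e_{\bp'}\in V(F\cup\bp,m')\subset V(F\cup\bp^*,m').
\]
Put
\[
x=(u,k)=y+a+e_\bp=w+\sum_{i\le r}(e_{p_i}+e_{p'_i}).
\]
The nodes of $e_{p_i}+e_{p'_i}$ lie in $T_i\cap(\bar c_i\cup T(c_i^{n_i}))$.
Hence $x\in V(F,m)$. Also, $x$ and $w$ have the same second coordinate, and by
\eqref{e:cones} they have the same traces on $p_i^*$, except possibly the
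$n_i$th.

We now fit the $n_i$th twig to $x$. Let
\[
Y^i=\{s\in T(c_i^{n_i}): s|j\in u\text{ for }n_i<j\le|s|\},\qquad
K^i=k\cap(Y^i\times\om).
\]
No branch of a point of $\supp x\subset F\cup\bp$ enters $T(c_i^{n_i})$, so $Y^i$
is finite. The ranks in $K^i$ are at least $m'>n_i+1$. Hence we can change the
$n_i$th twig of $p^*_i$, and nothing else, to obtain a point $p_i^\circ\in P$
with $Y_{n_i}(p_i^\circ)=Y^i$ and $K_{n_i}(p_i^\circ)=K^i$. The definition of
$Y^i$ gives $u\cap Y^+_{n_i}(p_i^\circ)=Y^i$. So the $n_i$th trace of $x$ on
$p_i^\circ$ is $(Y^i,K^i)$, and $x\in U_{p_i^\circ}$. Moreover,
$\bp^\circ\in P(Z)$ and $\bp^\circ|n=\bq|n$.

As $p_i\notin\supp(x+e_{p_i})$, there is $l\ge l_0$ such that $x+e_{p_i}$ avoids
$T(c_i|l)$ for each $i$. Let $\bt\in P(Z)$ and $\bt|l=\bp^\circ|l$. It remains to
check that $y+a+e_\bt\in V(F\cup\bt,m)$. The nodes of $g_i=e_{p_i}+e_{t_i}$ lie
in $T_i$, so $y+a+e_\bt=x+\sum_ig_i\in V(F,m)$. For each $i$ we also have
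\[
y+a+e_\bt=(x+e_{p_i})+e_{t_i}+\sum_{j\ne i}g_j.
\]
The first summand lies in $U_{p_i^\circ}$, and hence in $U_{t_i}$ by
Statement~\ref{a:U}(3). The others lie in $U_{t_i}$ by Statement~\ref{a:U}(1),
because $R(t_i)\subset R(p_i^*)\cup T_i$ misses $T_j$ for $j\ne i$.
\end{proof}

Statement~\ref{a:splice} also shows that each of the conditions
\begin{equation}\label{e:fresh}
c_{q_i}\ne c_{q_j}\quad(i\ne j),\qquad c_{q_i}\ne c_p\quad(p\in X)
\end{equation}
defines a dense open subset of $P(Z)$. If $\bq$ satisfies all of them, then
$X\cup\bq$ is admissible.

\begin{proposition}\label{p:cov}
If $\covM=\cc$, then there is an admissible set $X$ of cardinality $\cc$ such that
$\sG_X$ is $\R$-factorizable.
\end{proposition}
\begin{proof}
By a \term{task} over an admissible set $S$ we mean a quadruple $(A,B,a,Z)$,
where $A,B\subset D$, $a\in L_S$, and $Z$ is a crowded family of tuples from $S$.
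There are at most $\cc$ tasks over $S$.

We construct an increasing chain of admissible sets $X_\xi$, $\xi<\cc$, together
with increasing sets $\Pi_\xi$ of pairs $(z,A)$, $A\subset D$. Both will have
cardinality at most $|\xi|+\om$, and we maintain the condition
\begin{equation}\label{e:promise}
z\in L_{X_\xi}\cap\cl_{X_\xi}A\qquad\text{for all }(z,A)\in\Pi_\xi.
\end{equation}
Let $X_0$ be a countable admissible set whose branches are dense in $C$, and let
$\Pi_0=\es$. At limit steps take unions. This preserves \eqref{e:promise}, since
the definition of $\cl_S$ involves only finite subsets of $S$.

Fix a map $\xi\mapsto(\eta(\xi),\zeta(\xi))$ of $\cc$ onto $\cc\times\cc$ with
$\eta(\xi)\le\xi$. As soon as $X_\eta$ is defined, list the tasks over it in a
sequence of length $\cc$. At step $\xi$ consider the task $(A,B,a,Z)$ over
$X_{\eta(\xi)}$ with number $\zeta(\xi)$. If it does not satisfy \eqref{e:star}
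with $X_\xi$ in place of $X$, replace it by $(D,D,0,X_0)$, where $X_0$ is viewed
as a family of $1$-tuples. The latter task satisfies \eqref{e:star} by
Statement~\ref{a:dense}.

For all finite $F\subset X_\xi$ and all $m$, apply Lemma~\ref{l:old} to each pair
in $\Pi_\xi$, and apply Lemma~\ref{l:new} to $A$ and to $B$. Together with the
conditions \eqref{e:fresh} for $X_\xi$, this gives fewer than $\cc=\covM$ dense
open subsets of $P(Z)$. Choose $\bq$ in their intersection and put
\[
X_{\xi+1}=X_\xi\cup\bq,\qquad
\Pi_{\xi+1}=\Pi_\xi\cup\{(a+e_\bq,A),(a+e_\bq,B)\}.
\]
Then $X_{\xi+1}$ is admissible, and \eqref{e:promise} holds for $\xi+1$.

Let $X=\bigcup_{\xi<\cc}X_\xi$, so that $|X|=\cc$. Suppose that $\sG_X$ is not
$\R$-factorizable, and take $A$, $B$, $a$, $Z$ from Lemma~\ref{l:reduction}. An
uncountable subset of $C^r$ contains a nonempty countable set without isolated
points, so $Z$ has a crowded subfamily $Z'$. Since $\operatorname{cf}\cc>\om$,
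the quadruple $(A,B,a,Z')$ is a task over some $X_\eta$, and it was considered at
some step $\xi$. It was not replaced, because \eqref{e:star} for $X$ implies
\eqref{e:star} for $X_\xi$. By \eqref{e:promise}, the point $a+e_\bq$ added at
that step lies in the closures of both $A$ and $B$ in $\sG_X$, a contradiction.
\end{proof}

\begin{proposition}\label{p:luzin}
If a strongly Luzin set exists, then there is an admissible set $X$ of
cardinality $\aleph_1$ such that $\sG_X$ is $\R$-factorizable.
\end{proposition}
\begin{proof}
Take a strongly Luzin subset of $P$ of cardinality $\aleph_1$ and a countable
dense admissible set $X_0\subset P$. The pairs of points with equal branches form
a meager subset of $P^2$. The points sharing a branch with a point of $X_0$ form
a meager subset of $P$. So, after removing countably many points and adding
$X_0$, we obtain an admissible strongly Luzin set $X\supset X_0$.

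Suppose that $\sG_X$ is not $\R$-factorizable, and take $A$, $B$, $a$, $r$, $Z$
from Lemma~\ref{l:reduction}. No countable set meets all tuples of $Z$, so $Z$ is
not meager in $P^r$. Hence there is a nonempty open $O\subset P^r$ such that
$Z\cap O$ is uncountable and dense in $O$. Let $Z'\subset Z\cap O$ be countable
and dense in $O$. Then $Z'$ is crowded and $O\subset P(Z')$.

For finite $F\subset X$, $m\in\om$ and $d\ge1$, let $\Omega(F,m,d)$ be the set of
all $(\bq,\bt)\in O\times P^d$ such that
\[
a+e_\bq+V(F\cup\bq\cup\bt,m)\quad\text{meets both $A$ and $B$}.
\]
This set is Borel, since for fixed $y\in D$ the condition
$y+a+e_\bq\in V(F\cup\bq\cup\bt,m)$ is closed. We claim that it is comeager in
$O\times P^d$. Let $X'\subset X$ be a countable set containing $X_0$, $F$,
$\supp a$ and all entries of the tuples of $Z'$. By Lemma~\ref{l:new} and
\eqref{e:fresh}, applied to $X'$ and $Z'$, for comeager many $\bq\in O$ the set
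$X'\cup\bq$ is admissible and
\[
a+e_\bq\in\cl_{X'\cup\bq}A\cap\cl_{X'\cup\bq}B.
\]
Fix such a $\bq$. Choose a family $Z_d$ of pairwise disjoint injective $d$-tuples
from $X_0$ which is dense in $P^d$. It is crowded, and $P(Z_d)=P^d$. By
Lemma~\ref{l:old}, applied to $X'\cup\bq$ and $Z_d$, the section of
$\Omega(F,m,d)$ at $\bq$ is comeager in $P^d$. The claim now follows from the
Kuratowski--Ulam theorem.

Since $X$ is strongly Luzin, closing off in $\om$ steps gives a countable
$S\subset X$ with the following property: for all finite $F\subset S$ and all $m$
and $d$, every injective tuple from $X\setminus S$ which lies in $O\times P^d$
belongs to $\Omega(F,m,d)$. Take $\bp\in Z\cap O$ disjoint from $S$. Each finite
subset of $X$ is contained in a set $F\cup\bp\cup\bt$, where $F\subset S$ is
finite and $\bt$ is a nonempty injective tuple from $X\setminus(S\cup\bp)$. Hence
$a+e_\bp$ lies in the closures of both $A$ and $B$ in $\sG_X$, a contradiction.
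\end{proof}

\begin{theorem}\label{t:main}
Assume that $\covM=\cc$ or that there is a strongly Luzin set. Then there are
homeomorphic separable zero-dimensional Boolean topological groups $\sG$ and
$\sH$ such that
\begin{enumerate}
\item[\rm(1)] $\sG$ is $\R$-factorizable;
\item[\rm(2)] $\sH$ is not $\R$-factorizable.
\end{enumerate}
Their weight is at most $\cc$ under the first assumption and equals $\aleph_1$
under the second.
\end{theorem}
\begin{proof}
Take $X$ from Proposition~\ref{p:cov} or Proposition~\ref{p:luzin}, and put
$\sG=\sG_X$ and $\sH=\sH_X$. Then (1) holds. The groups are homeomorphic by
Proposition~\ref{p:homeo}, and Proposition~\ref{p:H} gives (2). They are
separable by Statement~\ref{a:dense}, and each has a base at zero consisting of
at most $|X|$ open subgroups. So they are zero-dimensional and have weight at
most $|X|$. By (2), the weight is uncountable.
\end{proof}

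\section{$\R$-factorizability and weight}
\label{sec:weight}

\begin{lemma}\label{l:cover}
Let $G$ be an $\R$-factorizable group of weight less than $\pp$, and let $\ph$ be
a continuous map of $G$ to a separable metrizable space $M$. Let $\mathcal F$ be a
family of preimages under $\ph$ of closed subsets of $M$. If the interiors of the
members of $\mathcal F$ cover $G$, then countably many members of $\mathcal F$
cover $G$.
\end{lemma}
\begin{proof}
We may assume that $|\mathcal F|<\pp$. Let $\mathcal U$ be a base at the identity
consisting of fewer than $\pp$ symmetric open sets. For $U\in\mathcal U$ use
Theorem~\ref{t:narrow} to choose a countable $C_U$ with $C_UU=G$. The family
$\mathcal B=\{cU:U\in\mathcal U,\ c\in C_U\}$ has cardinality less than $\pp$.

Every cozero set $W\subset G$ is a countable union of members of $\mathcal B$.
Indeed, $W$ is the preimage of an open set under a continuous homomorphism to a
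metrizable group. So there are $U_n\in\mathcal U$, $n\in\om$, such that each
$x\in W$ satisfies $xU_n^2\subset W$ for some $n$. For this $n$, if $c\in C_{U_n}$
and $x\in cU_n$, then $cU_n\subset W$.

Call $B\in\mathcal B$ \term{large} if no finite subfamily of $\mathcal F$ covers
it. Fix a countable family $\Gamma$ of continuous functions $M\to[0,1]$ such that,
for each point and each closed set not containing it, some $g\in\Gamma$ equals $1$
at the point and $0$ on the set. For large $B$ and for $F\in\mathcal F$ put
\begin{align*}
I_B&=\{g\in\Gamma: 1\in g(\ph(B))\}\times\om,\\
J_F&=\{g\in\Gamma: g(\ph(F))\not\subset\{0\}\}\times\om.
\end{align*}
These sets satisfy the hypothesis of Theorem~\ref{t:solovay}. Let
$E\subset\Gamma\times\om$ be the set it provides, and list $E$ without
repetitions as $(g_0,n_0),(g_1,n_1),\dots$. On each $F\in\mathcal F$ only finitely
many terms of the sum
\[
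\Phi=\sum_jj\cdot(g_j\circ\ph)
\]
are nonzero, so $\Phi$ is continuous. It is unbounded on every large set. Thus
each cozero set $\{\Phi<n\}$ is a countable union of members of $\mathcal B$ which
are not large. Each of those members is covered by finitely many sets from
$\mathcal F$.
\end{proof}

\begin{theorem}\label{t:weight}
Let $G$ be a weakly Lindel\"of $\R$-factorizable group of weight less than $\pp$.
Then every topological group $H$ homeomorphic to $G$ is $\R$-factorizable.
\end{theorem}
\begin{proof}
The group $H$ is weakly Lindel\"of and hence $\om$-narrow. Let $f\colon H\to\R$ be
continuous. For rationals $\alpha<\beta$ put $A=\{f<\alpha\}$ and
$B=\{f>\beta\}$.

The set $A$ is the union of open sets $A_n$, $n\in\om$, with
$\overline{A_n}\subset A$. Adding $H\setminus\overline{A_n}$ to an open cover of
$A$, we get a countable subfamily of that cover whose union is dense in $A_n$. So
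$A$ is weakly Lindel\"of, and so is $B$. By Theorem~\ref{t:narrow}, the preimages
of open sets under continuous homomorphisms to separable metrizable groups form a
base of $H$. Taking the diagonal of countably many such homomorphisms, we obtain
a continuous homomorphism $\ph$ of $H$ onto a separable metrizable group $M$ and
open sets $A',B'\subset M$ whose preimages are dense subsets of $A$ and $B$,
respectively.

For a symmetric open neighborhood $V$ of the identity of $H$, put
\[
F_V=\{x\in H: xV\cap A=\es\text{ or }xV\cap B=\es\}=H\setminus(AV\cap BV).
\]
We have $AV=\ph^{-1}(A')V=\ph^{-1}(A'\ph(V))$, and similarly for $B$. So $F_V$ is
the preimage of a closed subset of $M$. The closures of $A$ and $B$ are disjoint.
Hence for each $x\in H$ some set $xV^2$ misses $A$ or $B$, and then
$xV\subset F_V$. Thus the interiors of the sets $F_V$ cover $H$. Since $H$ is
homeomorphic to $G$, Lemma~\ref{l:cover} shows that countably many of these sets
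cover $H$.

Collect the corresponding neighborhoods $V$ for all pairs $\alpha<\beta$, and
apply Theorem~\ref{t:narrow} to this countable family. By
Statement~\ref{a:factor}, the function $f$ factors through the resulting
homomorphism $\psi$.
\end{proof}

Theorems~\ref{t:main} and~\ref{t:weight} have the following consequences.

\begin{cor}
Under Martin's Axiom, the least weight of a separable $\R$-factorizable group
homeomorphic to a non-$\R$-factorizable group is $\cc$.
\end{cor}

\begin{cor}
Consider the assertion that every topological group homeomorphic to a separable
$\R$-factorizable group of weight $\aleph_1$ is $\R$-factorizable. It is false
under CH and true if $\pp>\aleph_1$. Hence it is independent of ZFC.
\end{cor}

\end{document}
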